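\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\N{{\mathbb N}}
\def\TT{{\mathcal T}}
\def\E{{\mathsf E}}
\def\Ge{{\mathbf G}}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Dense graph limits by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Lov\'asz and Szegedy proved that the limits of homomorphism densities
along graph sequences are exactly the densities of symmetric measurable
functions $W:[0,1]^2\to[0,1]$, and characterized them by positivity
conditions. We give a short proof of their full theorem. The nodes of
each graph are sorted by a fixed rule, and $W$ is any weak limit point of
the sorted adjacency matrices. The proof uses no regularity lemma, energy
or entropy increment, martingale, ultraproduct or exchangeability theorem.
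\end{abstract}

\section{Introduction}

For finite simple graphs $F$ and $G$, let $t(F,G)$ be the proportion of
maps $V(F)\to V(G)$ that send edges to edges. Suppose that $t(F,G_n)$
converges to a number $f(F)$ for each $F$. The main theorem of Lov\'asz
and Szegedy \cite{LS} gives four descriptions of the functions $f$ that
occur in this way. Its difficult part says that $f$ can be computed from a
single symmetric measurable function $W:[0,1]^2\to[0,1]$, now called a
{\it graphon}. Our aim is a simpler proof of this theorem.

There is an obvious candidate for $W$: draw the adjacency matrix of $G_n$
on the unit square, and take a weak limit. With a bad ordering of the
nodes this gives the wrong answer (see Section \ref{EXAMPLE}). We show
that it gives the right answer after a simple sorting procedure.

Here is the idea. Suppose we guess that the limit is near a certain
stepfunction $U$. The error of this guess for $G_n$, measured in the cut
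norm, is attained on one pair of node sets. We can reorder the nodes,
without disturbing $U$, so that these two sets consist of a bounded number
of intervals. Integrals over such sets are controlled by weak convergence,
so the error is asymptotically at most the $L_1$-distance between $U$ and
the weak limit. We do not know which $U$ to guess. But countably many
stepfunctions are dense in $L_1$, and we can sort for all of them, one
after another. Whatever the weak limit turns out to be, one of the guesses
is close to it.

\medskip

Several proofs of the existence of $W$ are known. The one in \cite{LS},
streamlined in \cite{LS2,Lo,Zh}, applies the weak regularity lemma of
Frieze and Kannan \cite{FK} at every scale, passes to a subsequence on
which all the density matrices converge, and invokes the Martingale
Convergence Theorem. The short proof of Regts and Schrijver \cite{RS}
replaces the martingale by weak compactness, but still needs the
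regularity lemma, which it proves by the usual energy argument. Other
proofs use spectral decomposition \cite{Sz}, ultraproducts \cite{ES}, or
the Aldous--Hoover theorem on exchangeable arrays \cite{Au,DJ}.

The closest work is that of Dole\v{z}al and Hladk\'y \cite{DH}, continued
with Greb\'{\i}k, Rocha and Rozho\v{n} \cite{DGHRR}. Two of our ideas
appear there: finding $W$ among the weak limits of reordered matrices, and
moving a set that witnesses the cut norm into an interval. They use the
second to improve a given weak limit, so they must prove both that the
improvement is strict and that a best weak limit exists. Sorting by
countably many functions before taking a weak limit occurs in the work of
Jabin, Poyato and Soler \cite{JPS} on mean-field limits. Providing
witnesses in advance for a countable list of requirements is familiar from
Henkin's proof of the completeness theorem \cite{He}.

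What is new here, as far as we know, is to compute the cuts against a
dense list of stepfunctions fixed in advance. Then no step has to make
progress, and no process has to terminate or reach an optimum. This
removes the regularity lemma from the first group of proofs and the
extremal problem from the last.

\section{Definitions and main results}

\subsection{Graph parameters and reflection positivity}

All graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A {\it
$k$-labeled graph} has $k\ge0$ distinct nodes marked $1,\dots,k$. The
product $F_1F_2$ of two such graphs is obtained by gluing them along
equally labeled nodes and keeping one copy of each repeated edge. For
$k=0$ this is the disjoint union.

A {\it graph parameter} is a real-valued isomorphism invariant $f$ of
graphs. It is {\it normalized} if $f(K_1)=1$, and {\it multiplicative} if
$f(F_1F_2)=f(F_1)f(F_2)$ for disjoint unions. A parameter with both
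properties is unchanged by adding isolated nodes.

Let $M(k,f)$ be the matrix $(f(F_1F_2))$, indexed by $k$-labeled graphs.
Let $M_0(f)$ be the matrix $(f(F_1\cup F_2))$, indexed by graphs whose
node sets are finite subsets of $\N$. An infinite matrix is positive
semidefinite if its finite principal submatrices are, and $f$ is {\it
reflection positive} if $M(k,f)$ is positive semidefinite for all $k\ge0$.

We write $F\subseteq H$ if $V(F)=V(H)$ and $E(F)\subseteq E(H)$. The first
formula below defines $f^\dagger$, and the second follows by
inclusion-exclusion:
\begin{equation}\label{MOEBIUS}
f^\dagger(F)=\sum_{H\supseteq F}(-1)^{|E(H)\setminus E(F)|}f(H),
\qquad
f(F)=\sum_{H\supseteq F}f^\dagger(H).
\end{equation}

\subsection{Graphons and rearrangements}

For a graphon $W$ and a graph $F$ on $[k]$, put
\[
t(F,W)=\int_{[0,1]^k}\prod_{ab\in E(F)}W(x_a,x_b)\,dx_1\dots dx_k.
\]
The {\it cells of order $N$} are the intervals $[(a-1)/N,a/N)$, $a\in[N]$;
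we ignore the point $1$. A {\it stepfunction of order $N$} is a real
function on $[0,1]^2$ that is constant on each product of two cells, so it
is just an $N\times N$ matrix. It is also a stepfunction of every order
divisible by $N$. A {\it step graphon} is a graphon that is a
stepfunction. The adjacency matrix of a graph $G$ gives a step graphon
$W_G$ with $t(F,W_G)=t(F,G)$.

A {\it cell permutation} is a map $\pi$ that permutes the cells of some
order by translations. For a function $D$ on $[0,1]^2$ we call
$D^\pi(x,y)=D(\pi(x),\pi(y))$ a {\it rearrangement} of $D$. Since $\pi$
preserves measure, $t(F,W^\pi)=t(F,W)$.

The {\it cut norm} of an integrable function $D$ is
\begin{equation}\label{CUT}
\|D\|_\square=\sup_{g,h}\Bigl|\int_{[0,1]^2}D(x,y)g(x)h(y)\,dx\,dy\Bigr|,
\end{equation}
where $g,h:[0,1]\to[0,1]$ are measurable. It is invariant under
rearrangement, and $\|D\|_\square\le\|D\|_1$.

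\subsection{The theorem}

Let $\TT$ be the set of graph parameters $f$ for which some graph sequence
$(G_n)$ satisfies $t(F,G_n)\to f(F)$ for all $F$.

\begin{theorem}[Lov\'asz and Szegedy \cite{LS}]\label{MAIN}
The following conditions on a graph parameter $f$ are equivalent.

\smallskip
{\rm (a)} $f\in\TT$.

\smallskip
{\rm (b)} $f=t(\cdot,W)$ for some graphon $W$.

\smallskip
{\rm (c)} $f$ is normalized, multiplicative and reflection positive.

\smallskip
{\rm (d)} $f$ is normalized and multiplicative, and $M_0(f)$ is positive
semidefinite.

\smallskip
{\rm (e)} $f$ is normalized and multiplicative, and $f^\dagger\ge0$.
\end{theorem}

We obtain (a)$\Rightarrow$(b) from the following form of the compactness
theorem of \cite{LS,LS2}. Its proof is the new part of this paper.

\begin{theorem}\label{COMPACT}
For any step graphons $P_1,P_2,\dots$ there are rearrangements $W_n$ of
$P_n$ and a graphon $W$ such that $\|W_n-W\|_\square\to0$ along a
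subsequence.
\end{theorem}

\noindent{\bf Remarks. 1.} Beyond elementary integration we use two
textbook facts: stepfunctions are dense in $L_1([0,1]^2)$, and every
sequence in a bounded, closed, convex subset of $L_2([0,1]^2)$ has a
subsequence converging weakly to a point of that subset.

\medskip

{\bf 2.} The proof is the same if the definition of $\TT$ requires
$|V(G_n)|\to\infty$. We never use this condition, and the sequence we
construct satisfies it.

\section{An example}\label{EXAMPLE}

The following example, also discussed in \cite{DH}, shows what sorting
does. For $G=K_{n,n}$ we have
$W_G(x,y)=\frac12-\frac12\sigma(x)\sigma(y)$, where $\sigma$ is $1$ on one
color class and $-1$ on the other. If the two colors alternate, then $W_G$
tends weakly to the constant $\frac12$. This is the wrong limit: its
triangle density is $\frac18$, while $G$ has no triangles.

Now take the guess $U=\frac12$. For $D=W_G-U$, the supremum in (\ref{CUT})
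is attained exactly when $g$ and $h$ are indicators of color classes.
Sorting the nodes by these sets separates the two colors, and the
resulting $2\times2$ chessboard is the right limit.

\section{Tools}

\subsection{Counting}

The first lemma and its proof are from \cite{LS}.

\begin{lemma}\label{COUNT}
For graphons $U,W$ and a graph $F$,
\[
|t(F,U)-t(F,W)|\le|E(F)|\cdot\|U-W\|_\square.
\]
\end{lemma}

\begin{proof}
In the integral $t(F,U)$, change $U$ to $W$ one edge at a time. At the
edge $ab$, the difference is the integral of $(U-W)(x_a,x_b)$ times
factors with values in $[0,1]$. As $F$ is simple, none of these factors
involves both $x_a$ and $x_b$. With the other variables fixed, their
product therefore has the form $g(x_a)h(x_b)$ with $0\le g,h\le1$. So each
change costs at most $\|U-W\|_\square$.
\end{proof}

\subsection{Sorting}

Call a pair $(S,T)$ of subsets of $[0,1]$ {\it optimal for $D$} if
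$|\int_{S\times T}D|=\|D\|_\square$. A stepfunction has an optimal pair
made of its cells: the integral in (\ref{CUT}) depends only on the
averages of $g$ and $h$ over the cells and is affine in each average, so
its absolute value is maximized with all averages in $\{0,1\}$. A change
of variables gives the following rule for a cell permutation $\pi$.

\begin{quote}
$(*)$ If $(S,T)$ is optimal for $P-U$ and $U^\pi=U$, then
$(\pi^{-1}S,\pi^{-1}T)$ is optimal for $P^\pi-U$.
\end{quote}

Fix a list $U_1,U_2,\dots$ of all step graphons with rational values.
Every graphon $W$ satisfies
\begin{equation}\label{DENSE}
\inf_j\|W-U_j\|_1=0.
\end{equation}
Indeed, $W$ can be approximated by a rational stepfunction, and neither
symmetrizing this function nor truncating its values to $[0,1]$ increases
its distance from $W$. Let $U_j$ have order $q_j$, and put $c_0=1$ and
$c_j=4(c_{j-1}+q_j)$.

\begin{lemma}\label{SORT}
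For every $n$, every step graphon $P$ has a rearrangement $P'$ with the
following property. For each $j\le n$ there is an optimal pair $(S_j,T_j)$
for $P'-U_j$ in which both sets are unions of at most $c_j$ disjoint
intervals.
\end{lemma}

\begin{proof}
Use cells of an order common to $P,U_1,\dots,U_n$. We maintain a partition
of $[0,1]$ into {\it blocks} of consecutive cells, starting with a single
block. Round $j=1,\dots,n$ has two steps.

\smallskip
1. Cut the blocks at the multiples of $1/q_j$.

\smallskip
2. Take an optimal pair $(S,T)$ for $P-U_j$ made of cells. Each cell has
one of four types, according to its membership in $S$ and in $T$. Sort the
cells by type inside each block. That is, choose a cell permutation $\pi$
preserving every block, such that within each block the preimage of each
type is an interval. Replace $P$ by $P^\pi$, put $S_j=\pi^{-1}S$ and
$T_j=\pi^{-1}T$, and cut each block into these at most four intervals.

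\smallskip
After round $j$ there are at most $c_j$ blocks, and $S_j$ and $T_j$ are
unions of blocks. Blocks are only ever subdivided. So by step 1, the
permutations in round $j$ and in all later rounds satisfy $U_j^\pi=U_j$.
By $(*)$, the pair $(S_j,T_j)$ is optimal for $P-U_j$ at the end of round
$j$. The later permutations also preserve $S_j$ and $T_j$, so by $(*)$
again it stays optimal. Let $P'$ be the final $P$.
\end{proof}

\section{Proofs}

After proving Theorem \ref{COMPACT}, we show
(a)$\Rightarrow$(b)$\Rightarrow$(e)$\Rightarrow$(a) and
(a)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e). Apart from
(a)$\Rightarrow$(b), these are condensed forms of arguments given or
indicated in \cite{LS}.

\subsection{Proof of Theorem \ref{COMPACT}}

Let $W_n$ be the rearrangement of $P_n$ given by Lemma \ref{SORT} with $n$
rounds. Graphons form a bounded, closed, convex subset of $L_2$, so along
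a subsequence $W_n$ converges weakly to a graphon $W$. Let $n$ run through
this subsequence.

The functions $\Phi_n(x,y)=\int_{[0,x]\times[0,y]}(W_n-W)$ tend to $0$
pointwise. They are $1$-Lipschitz in each variable, so the convergence is
uniform: $\delta_n=\max|\Phi_n|\to0$. The integral of $W_n-W$ over a
product of two intervals is a signed sum of four values of $\Phi_n$, so
its absolute value is at most $4\delta_n$.

Fix $j$. For $n\ge j$, Lemma \ref{SORT} gives an optimal pair $(S,T)$ for
$W_n-U_j$ such that $S\times T$ is a disjoint union of at most $c_j^2$
products of intervals. Hence
\[
\|W_n-U_j\|_\square
=\Bigl|\int_{S\times T}(W_n-W)+\int_{S\times T}(W-U_j)\Bigr|
\le4c_j^2\delta_n+\|W-U_j\|_1.
\]
Since $c_j$ does not depend on $n$, the triangle inequality gives
\[
\limsup_n\|W_n-W\|_\square\le2\|W-U_j\|_1.
\]
This holds for every $j$, so the left side is $0$ by (\ref{DENSE}).\qed

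\subsection{Proof of Theorem \ref{MAIN}:
(a)$\Rightarrow$(b)$\Rightarrow$(e)}

Let $t(F,G_n)\to f(F)$ for all $F$, and apply Theorem \ref{COMPACT} to
$P_n=W_{G_n}$. By Lemma \ref{COUNT}, $t(F,G_n)=t(F,W_n)\to t(F,W)$ along
the subsequence. Thus $f=t(\cdot,W)$, which is (b).

Any $f=t(\cdot,W)$ is normalized, and it is multiplicative by Fubini's
theorem. For $F$ on $[k]$ with complement $\overline F$, expanding the
second product shows that
\[
f^\dagger(F)=\int_{[0,1]^k}\prod_{ab\in E(F)}W(x_a,x_b)
\prod_{ab\in E(\overline F)}\bigl(1-W(x_a,x_b)\bigr)\,dx\ge0.
\]

\subsection{Proof of Theorem \ref{MAIN}: (e)$\Rightarrow$(a)}

The numbers $f^\dagger(H)$, for graphs $H$ on $[n]$, are nonnegative, and
by (\ref{MOEBIUS}) their sum is $f(\overline{K_n})=1$. Let $\Ge_n$ be a
random graph with this distribution. By (\ref{MOEBIUS}) again,
$\Pr(H\subseteq\Ge_n)=f(H)$. Since $f$ ignores isolated nodes, each
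injective map $V(F)\to[n]$ is a homomorphism into $\Ge_n$ with probability
$f(F)$. The proportion of injective maps tends to $1$, so
$\E\,t(F,\Ge_n)\to f(F)$ for every $F$. As $t(F,G)^2=t(FF,G)$, where $FF$
is the disjoint union, it follows that
\[
\E\bigl[(t(F,\Ge_n)-f(F))^2\bigr]\longrightarrow f(FF)-2f(F)^2+f(F)^2=0.
\]
List all graphs as $F_1,F_2,\dots$, and put
$\Delta(G)=\sum_i2^{-i}(t(F_i,G)-f(F_i))^2$. Each $f(F_i)$ is a
probability, so the $i$-th term is at most $2^{-i}$, and hence
$\E\,\Delta(\Ge_n)\to0$. Let $G_n$ minimize $\Delta$ among graphs on
$[n]$. Then $\Delta(G_n)\to0$, so $t(F,G_n)\to f(F)$ for all $F$.

\subsection{Proof of Theorem \ref{MAIN}: (a)$\Rightarrow$(c)}

The conditions in (c) are preserved by pointwise limits, so it suffices to
check them for $f=t(\cdot,G)$. This parameter is clearly normalized and
multiplicative. For a $k$-labeled graph $F$ and a map $\phi:[k]\to V(G)$,
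let $t_\phi(F)$ be the probability that a uniform random extension of
$\phi$ to $V(F)$ is a homomorphism. A map is a homomorphism on $F_1F_2$
exactly when it is one on both factors, and the unlabeled nodes are mapped
independently. So $t_\phi(F_1F_2)=t_\phi(F_1)t_\phi(F_2)$. Averaging over
$\phi$, we get for $k$-labeled graphs $F_1,\dots,F_m$ and real
$y_1,\dots,y_m$
\[
\sum_{p,q}y_py_q\,t(F_pF_q,G)
=\E_\phi\Bigl[\Bigl(\sum_py_p\,t_\phi(F_p)\Bigr)^2\Bigr]\ge0.
\]

\subsection{Proof of Theorem \ref{MAIN}:
(c)$\Rightarrow$(d)$\Rightarrow$(e)}

Assume (c), and take finitely many graphs indexing $M_0(f)$. Add isolated
nodes to give them a common node set $[k]$; this changes no entry. With
all $k$ nodes labeled, union and product coincide. So the quadratic form
of the chosen submatrix is nonnegative, because that of $M(k,f)$ is. This
proves (d).

Assume (d), and let $F$ be a graph on $[k]$. For graphs $H$ on $[k]$, put
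$y_H=(-1)^{|E(H)\setminus E(F)|}$ if $H\supseteq F$, and $y_H=0$
otherwise. Then $\sum_{H\subseteq J}y_H$ is $1$ for $J=F$ and $0$ for
every other graph $J$ on $[k]$. By (\ref{MOEBIUS}),
\[
0\le\sum_{H,H'}y_Hy_{H'}f(H\cup H')
=\sum_Jf^\dagger(J)\Bigl(\sum_{H\subseteq J}y_H\Bigr)^2=f^\dagger(F).
\]
This proves (e), and with it Theorem \ref{MAIN}.\qed

\section{Concluding remarks}

\subsection{Compactness}

Theorem \ref{COMPACT} extends at once to arbitrary graphons $X_n$. Choose
step graphons $P_n$ with $\|X_n-P_n\|_1\le1/n$. If $P_n^{\pi_n}\to W$ in
the cut norm along a subsequence, then so does $X_n^{\pi_n}$. Thus the
argument also proves the compactness of the space of graphons in the cut
distance \cite{LS2}.

\subsection{Regularity}

The qualitative weak regularity lemma now comes out as a consequence: for
every $\eps>0$ there is an $m$ such that every graphon has a rearrangement
within $\eps$ of one of $U_1,\dots,U_m$ in the cut norm. Otherwise, choose
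a counterexample $X_m$ for each $m$. After rearrangement a subsequence
converges to a graphon, which is within $\eps/2$ of some $U_j$, a
contradiction. This argument gives no bound on $m$. For explicit bounds,
which Theorem \ref{MAIN} does not need, one should still use \cite{FK}.

\end{document}
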